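\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Lip}{\mathrm{Lip}_0}
\newcommand{\LipBPB}{\mathrm{LipBPB}}
\newcommand{\LLipBPB}{\mathrm{LLipBPB}}
\DeclareMathOperator{\conv}{conv}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Beyond uniform convexity]{The directional Bishop-Phelps-Bollob\'as property beyond uniform convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadets, Mart\'{\i}n and Soloviova proved that uniformly convex spaces have the local directional Bishop-Phelps-Bollob\'as property for Lipschitz functionals. We show that the generic equivalent norm has this property on every separable Banach space containing $c_0$ or a complemented $\ell_r$, $1\le r<\infty$; for instance, on $c_0$, $\ell_1$, $L_1[0,1]$ and $C[0,1]$. We also characterize the property in arbitrary Banach spaces and show that it coincides with its non-local version. For uniformly convex spaces we obtain the modulus $\eps\delta_X(\eps)$, whose order is optimal in $L_r$.
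\end{abstract}

\maketitle

\section{Introduction and motivation}

Throughout the paper, $X$ is a non-zero real Banach space with closed unit ball $B_X$ and unit sphere $S_X$. By the Bishop-Phelps theorem, every element of $X^*$ is a limit of norm attaining functionals. Bollob\'as \cite{Bol} observed that the point of attainment can be controlled as well.

\begin{theorem}[Bishop-Phelps-Bollob\'as theorem]\label{BPB}
For every $\eps>0$ there is $\delta>0$ such that each pair $(x,x^*)\in B_X\times B_{X^*}$ with $x^*(x)>1-\delta$ is within $\eps$ of a pair $(y,y^*)\in S_X\times S_{X^*}$ with $y^*(y)=1$.
\end{theorem}

We study the non-linear version of this theorem proposed by Kadets, Mart\'{\i}n and Soloviova \cite{KMS}. Let $\Lip(X)$ be the space of real Lipschitz functions on $X$ modulo constants, normed by the Lipschitz constant. For $x\ne y$, the \emph{direction} of the pair $(x,y)$ is $\frac{x-y}{\|x-y\|}$, and the \emph{slope} of $f$ on it is $f[x,y]=\frac{f(x)-f(y)}{\|x-y\|}$. The next two definitions are taken from \cite{KMS}, except for the word ``admissible''.

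\begin{definition}
We say that $g\in\Lip(X)$ \emph{attains its norm at the direction} $v\in S_X$ if there are pairs $(x_n,y_n)$ whose directions tend to $v$ and for which $g[x_n,y_n]\to\|g\|$. If also $x_n,y_n\to z$, the norm is attained \emph{in the point} $z$.
\end{definition}

\begin{definition}
A number $\delta>0$ is \emph{admissible} for $\eps>0$ if the following holds. Whenever $\|f\|=1$ and $f[x,y]>1-\delta$, there is $g$ with $\|g\|=1$ and $\|g-f\|<\eps$ which attains its norm at a direction $v$ with $\bigl\|v-\frac{x-y}{\|x-y\|}\bigr\|<\eps$. It is \emph{locally admissible} if this attainment can be arranged in a point at distance less than $\eps$ from the segment $[x,y]$. The space $X$ has the \emph{(local) directional Bishop-Phelps-Bollob\'as property} if every $\eps$ has a (locally) admissible $\delta$. We write $X\in\LipBPB$ for the non-local property and $X\in\LLipBPB$ for the local one.
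\end{definition}

The main theorem of \cite{KMS} (Theorem~5.3 there) states that uniformly convex spaces have the $\LLipBPB$. Choi, Choi and Mart\'{\i}n \cite[Theorem~4.1]{CCM} extended it to certain vector-valued maps, still on uniformly convex domains. We know of no other positive examples in the literature. In particular, all these examples are superreflexive.

Our main result (Theorem~\ref{main}) shows that the property is far more common. {\slshape If $X$ is separable and contains $c_0$, or a complemented copy of $\ell_r$ with $1\le r<\infty$, then the equivalent norms on $X$ with the $\LLipBPB$ form a residual set.} This covers every non-reflexive separable Banach lattice. The proof occupies sections~\ref{sec:lr} and~\ref{sec:c0}.

It rests on a reduction to convex geometry, prepared in section~\ref{sec:aux} and carried out in section~\ref{sec:char}. For every Banach space, the $\LipBPB$ and the $\LLipBPB$ are both equivalent to a Bollob\'as-type form of Stegall's optimization principle \cite{Ste} for sublinear functionals (Theorem~\ref{char}). It follows that $c_0$, $\ell_1$, $L_1[0,1]$ and $C[0,1]$ fail both properties in their usual norms, so renorming is necessary in the main result. Spaces failing these properties were asked for in \cite{KMS}.

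In section~\ref{sec:uc} we return to uniformly convex spaces. The proof in \cite{KMS} needs $\delta$ of order at most $\delta_X(\eps)^2$, where $\delta_X$ is the modulus of convexity. We show that $\eps\delta_X(\eps)$ suffices and that this order is optimal in $L_r$. In Hilbert spaces $\eps^3/4$ suffices, and the constant $1/4$ is the best possible (Theorem~\ref{uc}).

One natural question remains unanswered: we do not know whether \emph{every} separable Banach space has an equivalent norm with the $\LLipBPB$. Our constructions do not apply, for example, to Tsirelson's space.

We close the introduction with a tool. Besides the Hahn-Banach theorem and the basic calculus of subdifferentials of continuous convex functions, we need the \emph{minimax theorem} \cite{Fan}. If $\mathcal R$ is compact and convex, $D$ is convex, and $\Theta:\mathcal R\times D\to\R$ is affine in each variable and continuous in the first, then $\min_{\mathcal R}\sup_D\Theta=\sup_D\min_{\mathcal R}\Theta$.

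\section{Two auxiliary results}\label{sec:aux}

The Lipschitz norm of a continuous sublinear functional $p$ is $\|p\|=\sup_{S_X}p$. We will often use the following consequence of repeated bisection. For every $f$ and $x\ne y$ there is $z\in[x,y]$ such that each neighbourhood of $z$ contains a pair with the direction of $(x,y)$ and with slope at least $f[x,y]$.

For $f\in\Lip(X)$ and a non-empty open convex set $U$, put
$$
p_{f,U}(w)=\sup\Bigl\{\frac{f(z+tw)-f(z)}{t}\,:\,t>0,\ z,\,z+tw\in U\Bigr\}.
$$
This functional is sublinear. Indeed, in the supremum for $w_1+w_2$ we may assume by bisection that $z+tw_1\in U$, and then split the increment at that point. Clearly $\|p_{f,U}\|\le\|f\|$.

The first lemma turns a linear perturbation of $p_{f,U}$ into a perturbation of $f$.

\begin{lemma}\label{loc}
Let $\|f\|\le1$, let $U$ be an open ball, and let $x^*\in X^*$ and $\tau>0$. Put $q=p_{f,U}+x^*$. Suppose that $S=\|q\|>0$ and that $v\in S_X$ satisfies $q(v)>(1-\tau)S$. Then there are $z\in U$ and $g\in\Lip(X)$ such that
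$$
\|g\|\le1,\qquad \|g-f\|<\frac{\|x^*\|+|1-S|}{S}+\tau,
$$
and every neighbourhood of $z$ contains a pair of direction $v$ on which $g$ has slope greater than $1-\tau$.
\end{lemma}

\begin{proof}
The function $f_1=(f+x^*)/S$ is $1$-Lipschitz on $U$. It has slope greater than $1-\tau$ on some pair in $U$ of direction $v$. Let $z$ be obtained from this pair by bisection. Put $k=f_1-f-(f_1-f)(z)$, so that $\|k\|\le(\|x^*\|+|1-S|)/S$.

Choose $r>0$ such that $U$ contains the ball of radius $2r$ about $z$, and let $\nu>0$. Since $\int_0^r dt/t=\infty$, there is a $C^1$ function $\chi_0:[0,\infty)\to[0,1]$ which equals $1$ near $0$, vanishes on $[r,\infty)$, and satisfies $t|\chi_0'(t)|\le\nu$. Put $\chi(y)=\chi_0(\|y-z\|)$ and $h=f+\chi k$. Writing $\Delta$ for the increment from $y$ to $y'$, we have
$$
\Delta h=(1-\chi(y'))\,\Delta f+\chi(y')\,\Delta f_1+k(y)\,\Delta\chi .
$$
Since $|k(y)|\le\|k\|\,\|y-z\|$, it follows that $\limsup_{y'\to y}|h[y',y]|\le1+\nu\|k\|$ for every $y$. Hence $\|h\|\le1+\nu\|k\|$. In the same way, $\|h-f\|\le(1+\nu)\|k\|$. Moreover, $h-f_1$ is constant near $z$. So $g=h/(1+\nu\|k\|)$ works for small $\nu$.
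\end{proof}

The second lemma goes in the opposite direction. It uses a generic Lipschitz function, in the spirit of Borwein and Wang \cite{BW}.

\begin{lemma}\label{rigid}
Let $0<c\le1$, let $p$ be sublinear with $c\|\cdot\|\le p\le\|\cdot\|$, and let $u\in S_X$ and $\tau>0$. There is $f\in\Lip(X)$ with $\|f\|\le1$ and $f[u,0]>p(u)-\tau$ which has the following property. Suppose that $0<\kappa<1$, $\|g\|=1$, $\|g-f\|\le(1+c)\kappa$, and that $g$ attains its norm at the direction $v$. Then there is $x^*\in X^*$ with $\|x^*\|\le3\kappa$ such that
\begin{equation}\label{touch}
(1-\kappa)p+x^*\le\|\cdot\|,\quad\text{with equality at }v.
\end{equation}
\end{lemma}

\begin{proof}
We first choose families $\mathcal S_n$ $(n\in\N)$ of oriented segments with two properties. Within each family, the lengths are bounded and the mutual distances are bounded away from zero. Also, every segment is a limit of segments from $\mathcal S_{n_j}$, for some $n_j\to\infty$.

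If $\dim X<\infty$, let $\mathcal S_n$ consist of the $n$-th term of a dense sequence of segments. Otherwise, let $\mathfrak m$ be the density character of $X$ and let $\{(x_\alpha,y_\alpha)\}_{\alpha<\mathfrak m}$ be dense in $X\times X$. By Riesz's lemma, choose inductively $e_\alpha\in S_X$ at distance at least $1/2$ from the span of $\{x_\beta,y_\beta:\beta\le\alpha\}\cup\{e_\beta:\beta<\alpha\}$. Let $\mathcal S_n$ consist of those segments $[y_\alpha,x_\alpha]+e_\alpha/n$ whose length is at most $n$.

Let $\mathcal L$ be the set of bounded functions with $f(x)-f(y)\le p(x-y)$ for all $x,y$. It is complete in the uniform metric. For $f\in\mathcal L$ and $I=[y,y+w]$, let $a_1,\dots,a_m$ be the increments of $f$ between the consecutive points $z_j=y+jw/m$, and put
$$
E_m(f,I)=\sum_{j=1}^m\min\{p(w/m)-a_j,\ a_j+p(-w/m)\}.
$$
Both entries of each minimum are non-negative. The set
$$
\mathcal O_n=\Bigl\{f\in\mathcal L:\ \sup_{I\in\mathcal S_n}E_m(f,I)<1/n\ \text{ for some }m\Bigr\}
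$$
is open. To see that it is dense, it suffices to approximate $f_0\in(1-\lambda)\mathcal L$, where $0<\lambda<1$. Let $l$ bound the lengths in $\mathcal S_n$. On each segment of $\mathcal S_n$ put $b(z_0)=f_0(z_0)$ and
$$
b(z_{j+1})=\begin{cases}b(z_j)+p(w/m)&\text{if }b(z_j)\le f_0(z_j),\\ b(z_j)-p(-w/m)&\text{otherwise.}\end{cases}
$$
By induction, $|b-f_0|\le2l/m$. The inequality $b(z)-b(z')\le p(z-z')$ is clear for points of one segment. For points of different segments it holds once $m$ is large, because $\lambda p(z-z')$ is bounded away from zero. Extend $b$ to $X$ by McShane's formula $\inf_z\{b(z)+p(\cdot-z)\}$, and truncate the extension between $f_0-2l/m$ and $f_0+2l/m$. The result lies in $\mathcal L$ and has $E_m=0$ on $\mathcal S_n$. So $\mathcal O_n$ is dense.

By Baire's theorem, there is $f\in\bigcap_n\mathcal O_n$ so close to $\min\{p,1\}$ that $f[u,0]>p(u)-\tau$. Given $g$ as in the statement, put $k=g-(1-\kappa)f$. Then $\|k\|\le3\kappa$. If $f$ has increment $a$ along a step $w'$, the increment of $k$ is at most
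\begin{multline*}
\min\{\|w'\|-(1-\kappa)a,\ (1+c)\kappa\|w'\|+\kappa a\}\\
\le\|w'\|-(1-\kappa)p(w')+\min\{p(w')-a,\ a+p(-w')\}.
\end{multline*}
Summing along segments of $\mathcal S_n$ and passing to the limit, we obtain $p_{k,X}\le\|\cdot\|-(1-\kappa)p$. On the other hand, $1\le p_{g,X}(v)\le(1-\kappa)p(v)+p_{k,X}(v)$. It remains to take a linear $x^*\le p_{k,X}$ with $x^*(v)=p_{k,X}(v)$.
\end{proof}

\section{Reduction to sublinear functionals}\label{sec:char}

\begin{theorem}\label{char}
For a Banach space $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $X\in\LLipBPB$.
\item[(ii)] $X\in\LipBPB$.
\item[(iii)] For every $\eps>0$ there is $\delta>0$ with the following property. If $p$ is sublinear, $\|p\|\le1$, $u\in S_X$ and $p(u)>1-\delta$, then there are $x^*\in X^*$ and $v\in S_X$ with $\|x^*\|<\eps$, $\|v-u\|<\eps$ and $(p+x^*)(v)=\|p+x^*\|$.
\item[(iv)] The same holds with the weaker conclusion that, for some $x^*$ with $\|x^*\|<\eps$,
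$$
\sup\{(p+x^*)(v):v\in S_X,\ \|v-u\|<\eps\}=\|p+x^*\|.
$$
\end{enumerate}
\end{theorem}

We isolate the iteration needed for the proof. It follows the scheme of \cite[Lemma~4.4]{KMS}.

\begin{lemma}\label{iter}
Assume \textup{(iv)}, with a function $\delta(\eps)\le\eps$. Let $0<\eps\le1/4$ and $\|f\|\le1$. Suppose that an open ball $U$ contains a pair of direction $u$ on which $f$ has slope greater than $1-\delta(\eps)$. Then some $g$ with $\|g\|=1$ and $\|g-f\|\le14\eps$ attains its norm in a point of $U$, at a direction $v$ with $\|v-u\|\le2\eps$.
\end{lemma}

\begin{proof}
Put $\eps_n=2^{-n}\eps$ and $(f_0,U_0,u_0)=(f,U,u)$. Suppose that $(f_n,U_n,u_n)$ satisfies the hypothesis with $\eps_n$. Apply (iv) to $p_{f_n,U_n}$ and $u_n$. Then apply Lemma~\ref{loc} with $\tau=\delta(\eps_{n+1})$, noting that $|1-S|\le2\eps_n$. We get $(f_{n+1},U_{n+1},u_{n+1})$ satisfying the hypothesis with $\eps_{n+1}$, where
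$$
\|f_{n+1}-f_n\|\le7\eps_n,\qquad\|u_{n+1}-u_n\|<\eps_n,\qquad\overline{U_{n+1}}\subset U_n,
$$
and $U_{n+1}$ has radius at most $2^{-n}$. The limits $g=\lim f_n$ and $v=\lim u_n$, together with the common point of the balls $U_n$, are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are trivial. For (iv)$\Rightarrow$(i), apply Lemma~\ref{iter} to a small ball centred at the point of $[x,y]$ given by bisection.

(ii)$\Rightarrow$(iii). Let $\delta\le\eps\le1/20$, with $\delta$ admissible for $\eps$, and let $p$ and $u$ be as in (iii). Lemma~\ref{rigid}, applied to $p_1=\max\{p,\frac12\|\cdot\|\}$, gives $f$ with $f[u,0]>1-\delta$. Applying (ii) to $f/\|f\|$, we get $g$ and $v$ with $\|g-f\|\le2\eps$ and $\|v-u\|<\eps$. So \eqref{touch} holds for $p_1$, with $\kappa=2\eps$ and $\|x^*\|\le6\eps$. In particular $p_1(v)\ge1-6\eps>1/2$, so $p_1(v)=p(v)$. Therefore $p+x^*/(1-\kappa)$ attains its supremum over $S_X$ at $v$, and $\|x^*\|/(1-\kappa)<7\eps$.
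\end{proof}

The next corollary parallels a result of Aron, Choi, Kim, Lee and Mart\'{\i}n \cite{ACKLM} on linear operators.

\begin{corollary}
If $X\in\LipBPB$ admits a continuous strictly convex norm, then the extreme points of $B_X$ are dense in $S_X$. Hence $c_0$, $\ell_1$, $L_1[0,1]$ and $C[0,1]$ fail the $\LipBPB$ in their usual norms. A two-dimensional space has the property if and only if it is strictly convex.
\end{corollary}

\begin{proof}
Let $|\cdot|\le\|\cdot\|$ be strictly convex. Apply (iii), with $\delta<1$, to any $u\in S_X$ and to $p=(1-\frac\delta2)\|\cdot\|+\frac\delta2|\cdot|$. If the maximum point is $v=(a+b)/2$ with $a,b\in S_X$, then $|a+b|=|a|+|b|$, and so $a=b$. The remaining assertions follow, since a strictly convex plane is uniformly convex.
\end{proof}

\section{Sharp estimates for uniformly convex spaces}\label{sec:uc}

Recall that $\delta_X(\eps)=\inf\{1-\|\frac{x+y}2\|:x,y\in B_X,\ \|x-y\|\ge\eps\}$. For linear operators on uniformly convex spaces, estimates of the type (a) below go back to \cite{ABGM,KL}.

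\begin{theorem}\label{uc}
Let $0<\eps\le1$.
\begin{enumerate}
\item[(a)] If $X$ is uniformly convex, then $\eps\delta_X(\eps)$ is locally admissible for $\eps$.
\item[(b)] Let $X$ be a Hilbert space with $\dim X\ge2$. Then $\eps^3/4$ is locally admissible. If $C>1/4$, then $C\eps^3$ is not admissible for small $\eps$.
\item[(c)] Let $X=L_r(\mu)$ with $1<r<\infty$ and $\dim X\ge2$, and put $m=\max\{2,r\}$. There are $c_r,C_r>0$ such that $c_r\eps^{m+1}$ is locally admissible, while $C_r\eps^{m+1}$ is not admissible for small $\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $u\in S_X$, let $u^*\in S_{X^*}$ denote a supporting functional at $u$. Suppose that $0<\sigma\le1$ is such that, for $u,v\in S_X$, the inequality $u^*(v)>1-\sigma$ implies $\|u-v\|<\eps$. We may take $\sigma=2\delta_X(\eps)$ in general, and $\sigma=\eps^2/2$ in a Hilbert space. We show that $\eps\sigma/2$ is locally admissible. This gives all the positive statements, since $\delta_{L_r}(\eps)\ge c_r\eps^m$.

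Let $p$ be sublinear with $\|p\|\le1$, let $\eta>0$, and put $q=p+\eta u^*$. For $v\in S_X$,
\begin{equation}\label{slice}
q(v)\ge q(u)\quad\Longrightarrow\quad1-u^*(v)\le(1-p(u))/\eta .
\end{equation}
So condition (iv) of Theorem~\ref{char} holds, and Lemma~\ref{iter} is available.

Now let $\|f\|=1$ and $f[x,y]>1-\eps\sigma/2$, and let $u$ be the direction of $(x,y)$. Choose $0<\eta<\eps/2$ with $f[x,y]>1-\eta\sigma$. By bisection, there is an open ball $U$ of radius $\eps$, centred on $[x,y]$, such that $p=p_{f,U}$ satisfies $p(u)\ge f[x,y]$. Then $1\le\|q\|\le1+\eta$. For a small $\eps'>0$, apply Lemma~\ref{loc} with $\tau=\delta(\eps')$ and a point $v$ with $q(v)\ge q(u)$. Then apply Lemma~\ref{iter} with $\eps'$. We get a norm-one $g$ attaining its norm in a point of $U$ at a direction $v'$, where, by \eqref{slice},
$$
\|g-f\|\le2\eta+15\eps',\qquad1-u^*(v')\le(1-f[x,y])/\eta+2\eps'.
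$$
For small $\eps'$ these bounds are less than $\eps$ and $\sigma$, respectively.

We turn to the negative statements, with $m=2$ in the Hilbert case. Fix $0<C'<C$. Let $\eps$ be small, suppose that $C\eps^{m+1}$ is admissible, and put $\delta=C'\eps^{m+1}$. Let $\rho=\sqrt{2\delta}$ in case (b) and $\rho=\eps$ in case (c). Then $w^*(v)\le1-\delta$ for all unit vectors with $\|w-v\|\ge\rho$. Fix $u\in S_X$ and put
$$
W=\{w\in S_X:\|w-u\|\ge\eps+\rho\},\qquad p=\max\Bigl\{(1-\delta)\|\cdot\|,\ \sup_{w\in W}w^*\Bigr\}.
$$
Thus $p=1$ on $W$, and $p=1-\delta$ at the unit vectors within $\eps$ of $u$.

Apply Lemma~\ref{rigid} with $c=1-\delta$ and a small $\tau$, and then apply admissibility to $f/\|f\|$. We obtain \eqref{touch}, with $\|v-u\|<\eps$ and $\kappa=(\eps+2\delta)/(2-\delta)$. Since $p\ge(1-\delta)\|\cdot\|$ with equality at $v$, this forces $x^*=\lambda v^*$, where $\lambda=\kappa+(1-\kappa)\delta$. Evaluating \eqref{touch} at $w\in W$ gives $(1-\kappa)\delta\le\lambda(1-v^*(w))$. Hence
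\begin{equation}\label{upper}
C'\eps^{m+1}\le\bigl(\tfrac12+o(1)\bigr)\,\eps\,(1-v^*(w))\qquad(w\in W).
\end{equation}

In a Hilbert space, a great circle through $u$ and $v$ contains some $w\in W$ with $\|w-v\|\le\eps+\rho=(1+o(1))\eps$. So \eqref{upper} gives $C'\le\frac14+o(1)$, which proves (b).

In case (c), write $X=X_1\oplus_rX_2$ with non-zero summands. Take $u=u_1+u_2$ with $u_2=0$ if $r\ge2$, and with $\|u_1\|=\|u_2\|$ if $r<2$. The vector $v=v_1+v_2$ lies in an isometric copy of $\ell_r^2$, where it has coordinates $(\|v_1\|,\|v_2\|)$. Within distance $4\eps$ of $(\|u_1\|,\|u_2\|)$, the unit circle of $\ell_r^2$ has curvature $O(\eps^{m-2})$. So a point $w$ of this circle with $\|w-v\|=3\eps$ satisfies $1-v^*(w)=O(\eps^m)$, and it belongs to $W$. Now \eqref{upper} bounds $C'$ in terms of $r$.
\end{proof}

\section{Renormings of spaces with a complemented $\ell_r$}\label{sec:lr}

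We first give a sufficient condition for (iv) which survives small changes of the norm.

\begin{definition}
A bounded convex set $K\subset X$ is \emph{$\eps$-good} if there is $t>0$ with the following property. Whenever $u\in K$, $u^*\in X^*$, $\sup_Ku^*\le1$ and $u^*(u)>1-t$, there are $v\in K$ and $x^*\in X^*$ with $\|x^*\|<\eps$ such that
\begin{equation}\label{good}
u^*(v)+x^*(v-w)>1+t\qquad\text{for all }w\in K\text{ with }\|w-u\|\ge\eps .
\end{equation}
\end{definition}

Measuring $\|x^*\|$ and $\|w-u\|$ in another equivalent norm only multiplies $\eps$ by a constant. We give the set of equivalent norms on $X$ the topology of uniform convergence on $B_X$. It is an open subset of the complete space of continuous seminorms, so it is a Baire space.

\begin{lemma}\label{open}
\textup{(a)} If $B_X$ is $\eps$-good for every $\eps>0$, then $X\in\LLipBPB$.

\textup{(b)} Suppose that $K$ is $\eps$-good and that $\overline K$ is the unit ball of an equivalent norm. Then the unit balls of all sufficiently close norms are $2\eps$-good.
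\end{lemma}

\begin{proof}
(a) Let $p$ be sublinear with $\|p\|\le1$, and let $p(u)>1-t$ with $u\in S_X$. Choose a linear $u^*\le p$ with $u^*(u)=p(u)$. For $w\in S_X$ with $\|w-u\|\ge\eps$, inequality \eqref{good} gives
$$
(p+x^*)(w)\le1+x^*(w)<(u^*+x^*)(v)-t\le\|p+x^*\|-t.
$$
This proves condition (iv) of Theorem~\ref{char}.

(b) Let $K'$ be a unit ball with $\lambda\overline K\subset K'\subset\lambda^{-1}\overline K$, where $\lambda<1$ is close to $1$. Let $u'\in K'$, $\sup_{K'}u^*\le1$ and $u^*(u')>1-t/2$. Apply the definition to $\lambda u^*$ and a point $u\in K$ within $O(1-\lambda)$ of $u'$. Each $w'\in K'$ with $\|w'-u'\|\ge2\eps$ is within $O(1-\lambda)$ of some $w\in K$ with $\|w-u\|\ge\eps$. So $\lambda v\in K'$ satisfies
$$
u^*(\lambda v)+x^*(\lambda v-w')>1+t-O(1-\lambda)>1+t/2.
$$
The implied constants depend only on $K$ and $\eps$.
\end{proof}

As in Schachermayer's renorming with property $\alpha$ \cite{Sch}, we attach new directions to the points of a dense subset of the ball. The difficulty in \eqref{good} is that $v$ must be well separated from the distant points, while losing almost nothing in the value of $u^*$. Below, $v$ is obtained by a rounding that loses nothing at all. The separating functional comes from a minimax argument of Nikishin--Maurey type.

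\begin{prop}\label{lr}
Let $X$ be separable and contain a complemented copy of $\ell_r$, $1\le r<\infty$. For every $\eps\in(0,1)$, the norm of $X$ can be approximated by equivalent norms whose unit balls are closures of $\eps$-good sets.
\end{prop}

\begin{proof}
Put $\beta=\eps/19$. Let $\Omega$ be the disjoint union of finite sets $\Omega_k$ $(k\in\N)$ with $\sum_k1/|\Omega_k|\le\beta$. Let $\mu$ be the measure that restricts to the uniform probability on each $\Omega_k$. Since $L_r(\mu)$ is isometric to $\ell_r$, there are operators $J:L_r(\mu)\to X$ and $P:X\to L_r(\mu)$ with $PJ=\mathrm{Id}$. Put $M=\max\{\|J\|,\|P\|\}\ge1$. Let $(b_k)$ be dense in $B_X$, and define a contraction $Q:L_1(\mu)\to X$ by $Q\varphi=\sum_k\bigl(\int_{\Omega_k}\varphi\bigr)b_k$.

The function $\psi(a)=(\sqrt{1+a^2}-1)^r$ is even and strictly convex, and $0\le\psi(a)\le|a|^r$. For $s>0$ with $s(2M)^r\le\beta$, put
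\begin{gather*}
\Phi(\varphi)=\|\varphi\|_1+s\int\psi(PQ\varphi)\,d\mu,\qquad A=\{\varphi\in L_1(\mu):|\varphi|\le1,\ \Phi(\varphi)\le1\},\\
T=Q+sJ,\qquad K=T(A).
\end{gather*}
Note that $\|\varphi\|_r\le1$ on $A$, and that $\Phi(\varphi)\le\|\varphi\|_1+\beta$ when $\|\varphi\|_1\le2$. The set $K$ is convex and symmetric, and it contains the vectors $(1+sM^r)^{-1}(b_k+sJ\1_{\Omega_k})$. By the Hahn-Banach theorem,
\begin{equation}\label{incl}
\frac{1-sM}{1+sM^r}\,B_X\subset\overline K\subset(1+sM)B_X.
\end{equation}
Since $s$ may be arbitrarily small, it suffices to show that $K$ is $\eps$-good.

Put $R=M\beta^{-1/r}$. Let $c>0$ be the minimum of $\frac{\psi(a)+\psi(b)}2-\psi(\frac{a+b}2)$ over $|a|,|b|\le R$ with $|a-b|\ge s\beta$. Set
$$
\tau=\frac{\min\{\beta,sc\beta\}}6,\qquad\theta=\frac\tau{8M},\qquad m=\min\Bigl\{\theta s\beta,\frac\tau2\Bigr\},\qquad t=\frac{\eps m}{12}.
$$
Let $u=T\varphi_u$ with $\varphi_u\in A$, and let $\sup_Ku^*\le1$ and $u^*(u)>1-t$. By \eqref{incl}, $\|u^*\|\le2$ and $(1-sM)\|u^*\|\ge1/2$. Consider the convex set
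$$
D=\{\varphi\in A:u^*(T\varphi)>1-\tau\}.
$$

\emph{Step 1: $\Phi\ge1-6\tau$ on $D$.} Let $\varphi\in D$. Put $\lambda=(1-\Phi(\varphi))/3$ and $\zeta_k=(1-\varphi)\1_{\Omega_k}$. We have $|\varphi+\zeta_k|\le1$ and $\Phi(\varphi+\zeta_k)\le3$, so $\varphi+\lambda\zeta_k\in A$ by convexity. Since $\varphi\1_{\Omega_k}\to0$ in $L_1$ and in $L_r$,
$$
\limsup_ku^*(T\zeta_k)\ge(1-sM)\|u^*\|\ge1/2.
$$
Thus $1-\tau+\lambda/2\le1$, which is the assertion.

\emph{Step 2: rounding.} On each set $\Omega_k\cap\{\varphi_u\ge0\}$, consider the polytope of $[0,1]$-valued functions with the same integral as $\varphi_u$. Replace $\varphi_u$ on that set by a vertex of the polytope which maximizes $u^*\circ J$. Do the same on $\Omega_k\cap\{\varphi_u<0\}$ with $[-1,0]$-valued functions. The resulting function $\varphi_0$ satisfies $Q\varphi_0=Q\varphi_u$ and $\|\varphi_0\|_1=\|\varphi_u\|_1$. Hence $\varphi_0\in A$, and $v=T\varphi_0$ satisfies $u^*(v)\ge u^*(u)>1-t$. In particular, $\varphi_0\in D$.

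A vertex has at most one non-integer value, and Step 1 gives $\|\varphi_0\|_1\ge1-2\beta$. So the set $I=\{|\varphi_0|=1\}$ satisfies $1-4\beta\le\mu(I)\le1$.

\emph{Step 3: separation inside $D$.} Let $\varphi\in D$. By Step 1,
$$
\tfrac12\bigl(\Phi(\varphi)+\Phi(\varphi_0)\bigr)-\Phi\bigl(\tfrac{\varphi+\varphi_0}2\bigr)\le6\tau\le sc\beta.
$$
Each of $|PQ\varphi|$ and $|PQ\varphi_0|$ exceeds $R$ on a set of measure at most $\beta$. By the choice of $c$, it follows that $\mu\{|PQ(\varphi-\varphi_0)|\ge s\beta\}\le3\beta$. Therefore the set
$$
\mathcal R=\Bigl\{\rho:\ 0\le\rho\le\1_I,\ \int\rho\,d\mu\ge1-7\beta\Bigr\}
$$
contains a function $\rho$ with
\begin{equation}\label{thin}
\int\rho\,\varphi_0\,PQ(\varphi-\varphi_0)\,d\mu\le s\beta .
\end{equation}
The set $\mathcal R$ is convex and compact for pointwise convergence, and the integral is continuous in $\rho$ by dominated convergence. By the minimax theorem, a single $\rho\in\mathcal R$ satisfies \eqref{thin} for all $\varphi\in D$. Define $y^*(x)=\int\rho\,\varphi_0\,Px\,d\mu$. Then $\|y^*\|\le M$.

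Let $\varphi\in D$ with $\|T\varphi-u\|\ge\eps$, and put $d=\int\rho\,|\varphi_0-\varphi|=\int\rho\,\varphi_0(\varphi_0-\varphi)$. We have $\int(1-\rho)|\varphi_0|\le7\beta$ and $\int(1-\rho)|\varphi|\le7\beta+d$. Consequently,
$$
19\beta\le\|T\varphi-u\|\le\|\varphi-\varphi_0\|_1+2sM\le2d+15\beta .
$$
So $d\ge2\beta$, and \eqref{thin} gives $y^*(v-T\varphi)\ge sd-s\beta\ge s\beta$.

\emph{Step 4: conclusion.} Put $z^*=u^*+\theta y^*$, so that $\|z^*\|\le3$. Let $w=T\varphi$ with $\varphi\in A$ and $\|w-u\|\ge\eps$. If $\varphi\in D$, then $z^*(v-w)\ge\theta s\beta-t$. Otherwise, $z^*(v-w)\ge\tau-t-4M\theta=\tau/2-t$. In both cases $x^*=\eps z^*/4$ satisfies
$$
u^*(v)+x^*(v-w)>1-t+\eps(m-t)/4>1+t.
$$
Thus $K$ is $\eps$-good.
\end{proof}

\section{Bishop-Phelps-Bollob\'as theorem for generic norms}\label{sec:c0}

The preceding construction has no analogue for $c_0$, where the integral defining $\Phi$ may diverge. We use instead a sequence of convex functions on $c_0$ with the following feature. Any prescribed one of them can be made maximal by a short move, and a suitable average of such moves is almost invisible to all of them.

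\begin{lemma}\label{gadget}
Let $R\ge1$, $0<\alpha\le1$ and $\eta>0$. There is an equi-Lipschitz sequence $(\gamma_j)$ of convex functions on $c_0$, bounded at $0$, with the following property. Let $o_j\in[0,1]$ $(j\in\N)$ and $\gamma=\sup_j(\gamma_j+o_j)$, and let $\|z\|\le R$ and $k\in\N$. Then there are a finite set $E\subset\alpha B_{c_0}$ and $\bar e\in\conv E$ such that
\begin{enumerate}
\item[(a)] $\gamma_k(z+e)+o_k=\gamma(z+e)=\gamma(z)$ for all $e\in E$;
\item[(b)] $|\gamma_j(y+\lambda\bar e)-\gamma_j(y)|\le\eta|\lambda|$ for all $j\in\N$, $y\in c_0$ and $\lambda\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=\alpha/4$. We prove the lemma for some $\eta$, and then show how to halve $\eta$. Direct sums carry the maximum norm and are identified with $c_0$.

\emph{Step 1: some $\eta$.} Partition $\N$ into infinite sets $N_j$ $(j\in\N)$. Take an integer $m\ge R/a$ and positive weights $c_1,\dots,c_m$ with
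\begin{equation}\label{weights}
c_i\,a/m\ge1+2(R+1)\sum_{l>i}c_l\qquad(1\le i\le m).
\end{equation}
With $C=\sum_ic_i$, define on $\R\oplus c_0$
$$
\gamma_j(s,z)=Cs+\sup\Bigl\{\sum_{i=1}^mc_iz_{n_i}:\ n_1<\dots<n_m,\ n_m\in N_j\Bigr\}.
$$

Given $(s,z)$ and $k$, put $n_0=0$ and define $M_i=\sup_{n>n_{i-1}}z_n\in[0,R]$ and $n_i$ recursively, as follows. If $M_i>a$, let $n_i$ be the last index with $z_{n_i}\ge M_i-a$; then $M_{i+1}\le M_i-a$. If $M_i\le a$, take $n_i>n_{i-1}$ in $N_k$ with $z_{n_i}\ge-a$. The numbers $M_i$ do not increase and $ma\ge R$. So $M_m\le a$, and hence $n_m\in N_k$.

Let $z'$ be obtained from $z$ by setting $z'_{n_i}=M_i+a(2-i/m)$ for $1\le i\le m$. Then $\|z'-z\|\le\alpha$, and $z'_n\le z'_{n_i}-a/m$ whenever $n>n_{i-1}$ and $n\ne n_i$. Compare $(n_1,\dots,n_m)$ with any other increasing $m$-tuple at the first place where they differ. By \eqref{weights}, the weighted sum of $z'$ over the other tuple is smaller by at least $1$. So $\gamma(s',z')=\gamma_k(s',z')+o_k$ for every $s'$.

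Since $|\gamma(s,z')-\gamma(s,z)|\le C\alpha$, there is $s'$ with $|s'-s|\le\alpha$ and $\gamma(s',z')=\gamma(s,z)$. Thus $E=\{(s'-s,z'-z)\}$ works, with $\eta=2C\alpha$.

\emph{Step 2: from $\eta$ to $\eta/2$.} Let $(\gamma_j)$ work for $\eta$. Let $D$ bound $|\gamma|$ on $RB_{c_0}$ for all choices of $(o_j)$, and take $A>2D/a^2$. For integers $i$ with $|ia|\le R+1$, let $\phi_i(t)=At^2-A(t-ia)^2$ be the tangent to $At^2$ at $ia$. Let $\phi^0$ and $\phi^1$ be the maxima of the $\phi_i$ over even and odd $i$, respectively. With $C'=2A(R+1)$, define on $\R\oplus\R\oplus c_0\oplus c_0$
$$
\tilde\gamma_j(s,t,z^0,z^1)=C's+\max\{\phi^0(t)+\gamma_j(z^0),\ \phi^1(t)+\gamma_j(z^1)\}.
$$

Fix $(o_j)$, $k$ and a point $(s,t,z^0,z^1)$ of norm at most $R$. At this point $\sup_j(\tilde\gamma_j+o_j)$ equals $C's+\pi(t)$, where
$$
\pi=\max\{\phi^0+\gamma(z^0),\ \phi^1+\gamma(z^1)\}.
$$
On $[ia,(i+1)a]$ the two branches of $\pi$ are $\phi_i$ and $\phi_{i+1}$, up to constants. Since $Aa^2>2D$, the first is larger at the left end and the second is larger at the right end. So they cross exactly once there, and $\pi$ is affine between consecutive crossing points.

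Let $t^-\le t\le t^+$ be consecutive crossing points. The vectors
$$
d^\pm=\bigl((\pi(t)-\pi(t^\pm))/C',\ t^\pm-t\bigr)\in\R\oplus\R
$$
have norm at most $2a$, and $0$ lies in their convex hull. Moving $(s,t)$ by $d^\pm$ preserves $C's+\pi(t)$ and makes both branches maximal.

Let $E^0,\bar e^0$ and $E^1,\bar e^1$ be given by the hypothesis for $z^0$ and $z^1$. Let $E$ consist of the vectors $(d^\pm,e,0)$ with $e\in E^0$ and the vectors $(d^\pm,0,e)$ with $e\in E^1$. Then (a) holds. Moreover, $(0,0,\bar e^0/2,\bar e^1/2)$ belongs to $\conv E$ and satisfies (b) with $\eta/2$.
\end{proof}

\begin{prop}\label{c0}
Let $X$ be separable and contain $c_0$. For every $\eps\in(0,1)$, the norm of $X$ can be approximated by equivalent norms whose unit balls are $\eps$-good.
\end{prop}

\begin{proof}
Since $\eps$ is arbitrary, we may lose constant factors in $\eps$.

\emph{Step 1: preparation.} By Sobczyk's theorem, the copy of $c_0$ is complemented. Splitting it into infinitely many copies, we get uniformly bounded operators $J_n:c_0\to X$ and $P_n:X\to c_0$ with
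$$
P_nJ_m=\delta_{nm}\mathrm{Id},\qquad\Bigl\|\sum_nJ_nz_n\Bigr\|\le\max_n\|z_n\|,\qquad P_nx\to0\quad(x\in X),
$$
where the sums are finite. For a small $\varrho>0$, replace $B_X$ by the closure of $B_X+\{\sum_nJ_nz_n:\|z_n\|\le\varrho\}$. The new norm is as close to the old one as we wish, and we use it from now on. It keeps the properties above, and also satisfies
\begin{equation}\label{flat}
\limsup_{n}\ \sup_{\|z\|\le\varrho\|x\|}\|x+J_nz\|\le\|x\|\qquad(x\in X).
\end{equation}

Let $Y_n\subset X^*$ be the annihilator of $\bigcup_{m\ge n}J_m(c_0)$. For $x^*\in X^*$ we have $\sum_m\|J_m^*x^*\|\le\|x^*\|$ and $x^*-\sum_{m\ge n}P_m^*J_m^*x^*\in Y_n$. So the increasing union of the $Y_n$ is dense in $X^*$. By separability, there are $u_n^*\in B_{Y_n}$ with $\limsup_nu_n^*(x)=\|x\|$ for all $x$. Put
$$
\Gamma_n(x)=\tfrac12u_n^*(x)+\tfrac12\sup\{x^*(x):x^*\in B_{Y_n}\}.
$$
The sublinear functional $\Gamma_n$ is invariant under translations by $J_m(c_0)$ for $m\ge n$, and
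\begin{equation}\label{Gamma}
\Gamma_n(x)\le\|x\|,\qquad\limsup_n\Gamma_n(x)=\|x\|,\qquad\Gamma_n(x)+\Gamma_n(-x)\le\|x\|.
\end{equation}

\emph{Step 2: the new ball.} Take $(\gamma_k)$ from Lemma~\ref{gadget} with $R=2\sup_n\|P_n\|$ and $\alpha=\eta=\min\{\varrho/2,\eps^2/400\}$. Choose $C$ such that all $\gamma_k\circ P_n$ are $C$-Lipschitz and $|\gamma_k\circ P_n|+2\le C$ on $3B_X$. Let $(b_k)$ be dense in $2B_X$. For $0<\theta\le1/(10C)$, put
$$
F(x)=\sup_{n,k\in\N,\ \sigma=\pm1}\Bigl\{\Gamma_n(\sigma x)+\theta\gamma_k(\sigma P_nx)+\frac\theta4\|\sigma x-b_k\|\Bigr\},\qquad K=\{F\le1\}.
$$
The function $F$ is even, convex and Lipschitz, and $|F-\|\cdot\||\le C\theta$ on $3B_X$. So $(1-C\theta)B_X\subset K\subset(1+C\theta)B_X$. Since $\theta$ may be arbitrarily small, it suffices to show that $K$ is $2\eps$-good. By Theorem~\ref{BPB}, applied to the norm with ball $K$, it is enough to prove \eqref{good} with $t=\theta\eps^2/24$ for pairs satisfying $u^*(u)=\sup_Ku^*=1$.

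Fix such a pair and put $\omega=\theta\alpha$. Then $F(u)=1$, and $u^*=f^*/f^*(u)$ for some $f^*\in\partial F(u)$. Here $f^*(u)\ge F(u)-F(0)\ge1/2$. We freeze the last term of $F$ at $u$ by putting
\begin{gather*}
o_k^\sigma=\tfrac14\|\sigma u-b_k\|\in[0,1],\qquad\gamma^\sigma=\sup_k(\gamma_k+o_k^\sigma),\\
H_n^\sigma(x)=\Gamma_n(\sigma x)+\theta\gamma^\sigma(\sigma P_nx),\qquad H=\sup_{n,\sigma}H_n^\sigma .
\end{gather*}
Then $|F-H|\le\frac\theta4\|\cdot-u\|$. By the sum rule for subdifferentials, there is $h^*\in\partial H(u)$ with $\|f^*-h^*\|\le\theta/4$. Choose $k(\sigma)$ with $\|\sigma u-b_{k(\sigma)}\|\le\alpha$, and let
$$
\Lambda_n^\sigma(x)=\Gamma_n(\sigma x)+\theta\bigl(\gamma_{k(\sigma)}(\sigma P_nx)+o^\sigma_{k(\sigma)}\bigr).
$$

\emph{Step 3.} We claim that there are $x\in X$, $n$ and $\sigma$ such that
\begin{equation}\label{goal}
\|x-u\|\le\alpha,\quad h^*(x-u)\ge-2\omega,\quad H(x)\le1+\omega,\quad\Lambda_n^\sigma(x)\ge1-\omega .
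\end{equation}

For each $n$ and $\sigma$, Lemma~\ref{gadget} gives $E$ and $\bar e$ for the numbers $o_j^\sigma$, the point $\sigma P_nu$ and the index $k(\sigma)$. Let $d_n^\sigma$ maximize $h^*$ on $\sigma J_n(E)$, and put $\bar d_n^\sigma=\sigma J_n\bar e$. Let
$$
U_n=\Bigl\{u+\sum_{m<n}J_mz_m:\ \|z_m\|\le\alpha\Bigr\}\subset u+\alpha B_X.
$$
Suppose that $x\in U_n$, $H(x)\le1$ and $H_n^\sigma(x)\ge1-\omega$. Then
\begin{equation}\label{move}
\Lambda_n^\sigma(x+d_n^\sigma)=H_n^\sigma(x),\qquad H_m^{\pm}(x+\lambda d_n^\sigma)\le1\quad(m\le n,\ 0\le\lambda\le1).
\end{equation}
Indeed, the functions with $m<n$ are constant on the segment $[x,x+d_n^\sigma]$. By Lemma~\ref{gadget}(a), both $\Lambda_n^\sigma$ and $H_n^\sigma$ take the value $H_n^\sigma(x)$ at $x+d_n^\sigma$. So $H_n^\sigma\le1$ on the segment, by convexity. Finally, the last inequality in \eqref{Gamma} shows that $H_n^{-\sigma}\le\|x\|-(1-\omega)+2C\theta<1$ there.

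It remains to control the indices $m>n$. Put
$$
L(x)=\limsup_n\max_\sigma H_n^\sigma(x)=\|x\|+\theta\max_\sigma\gamma^\sigma(0)\le H(x),
$$
and let $V$ be the set of $x\in\bigcup_nU_n$ with $H(x)=1$ and $h^*(x-u)\ge-\omega$. Note that $u\in V$.

\emph{Case 1: $L(x)>1-\omega$ for some $x\in V$.} For arbitrarily large $n$ there is $\sigma$ with $H_n^\sigma(x)>1-\omega$. Since $\alpha\le\varrho\|x\|$, we can use \eqref{flat}. If $n$ is large enough, then $x\in U_n$, $|h^*(d_n^\sigma)|\le\omega$, and
$$
H_m^\pm(x+d_n^\sigma)\le\|x+d_n^\sigma\|+\theta\gamma^\pm(\pm P_mu)\le L(x)+\omega\le1+\omega\qquad(m>n).
$$
Together with \eqref{move}, this shows that $x+d_n^\sigma$ satisfies \eqref{goal}.

\emph{Case 2: $L\le1-\omega$ on $V$.} The functions $H_n^\sigma$ are equi-Lipschitz. So near $u$, the function $H$ is the maximum of the finitely many $H_n^\sigma$ with $H_n^\sigma(u)=1$. Among these, let $H_{n_0}^{\sigma_0}$ have the largest lower index. All of them are invariant under $J_m(c_0)$ for $m>n_0$. By Lemma~\ref{gadget}(b), they change by at most $\omega|\lambda|$ under translation by $\lambda\bar d_{n_0}^{\sigma_0}$. Since $h^*\in\partial H(u)$, we conclude that
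\begin{equation}\label{loss}
h^*(d_{n_0}^{\sigma_0})\ge h^*(\bar d_{n_0}^{\sigma_0})\ge-\omega,\qquad h^*(d_m^\pm)=0\quad(m>n_0).
\end{equation}

Start with $x_0=u$. Suppose that $x_j\in U_{n_j}$ satisfies $H(x_j)=H_{n_j}^{\sigma_j}(x_j)=1$, and consider the continuous function
$$
G(\lambda)=\sup_{m>n_j,\ \sigma}H_m^\sigma(x_j+\lambda d_{n_j}^{\sigma_j}),\qquad G(0)\le1.
$$
If $G(1)\le1$, we stop: by \eqref{move} and \eqref{loss}, the point $x_j+d_{n_j}^{\sigma_j}$ satisfies \eqref{goal}. Otherwise, choose $\lambda\in[0,1)$ with $G(\lambda)=1$ and put $x_{j+1}=x_j+\lambda d_{n_j}^{\sigma_j}$. By \eqref{move} and \eqref{loss}, $x_{j+1}\in V$. Hence $L(x_{j+1})<1$, so the supremum defining $G(\lambda)$ is attained at some $n_{j+1}>n_j$ and $\sigma_{j+1}$. This allows us to continue.

If the process never stopped, we would have $n_j\to\infty$ and
$$
1=H_{n_j}^{\sigma_j}(x_j)\le\|x_j\|+\theta\gamma^{\sigma_j}(\sigma_jP_{n_j}u)\le L(x_j)+o(1)\le1-\omega+o(1).
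$$
This is impossible, so \eqref{goal} is proved.

\emph{Step 4: conclusion.} Take $x$ and $\Lambda=\Lambda_n^\sigma$ as in \eqref{goal}, and let $y^*\in\partial\Lambda(x)$. Then $\|y^*\|\le2$. For $w\in K$, the definition of $F$ gives $\Lambda(w)\le1-\frac\theta4\|w-u\|+\frac\omega2$. Hence
$$
y^*(x-w)\ge\Lambda(x)-\Lambda(w)\ge\tfrac\theta4\|w-u\|-2\omega .
$$
Since $F(x)\le1+2\omega$ and $F(0)\le1/2$, the point $v=x/(1+4\omega)$ belongs to $K$, and $\|v-x\|\le8\omega$. Also $f^*(x-u)\ge-\frac94\omega$, so $u^*(x)\ge1-5\omega$ and $u^*(v)\ge1-9\omega$. Put $x^*=\eps y^*/3$. For $w\in K$ with $\|w-u\|\ge\eps$ we obtain
\begin{align*}
u^*(v)+x^*(v-w)&\ge1-9\omega+\frac\eps3\Bigl(\frac{\theta\eps}4-18\omega\Bigr)\\
&\ge1+\theta\Bigl(\frac{\eps^2}{12}-15\alpha\Bigr)>1+\frac{\theta\eps^2}{24}.\qedhere
\end{align*}
\end{proof}

The main result now follows by a category argument in the space of norms, of the kind used in \cite{FZZ} for rotundity.

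\begin{theorem}\label{main}
Let $X$ be a separable Banach space which contains an isomorphic copy of $c_0$, or a complemented isomorphic copy of $\ell_r$ for some $1\le r<\infty$. Then the set of equivalent norms on $X$ with the local directional Bishop-Phelps-Bollob\'as property for Lipschitz functionals is residual. In particular, it is dense.
\end{theorem}

\begin{proof}
Let $\mathcal G_n$ be the interior of the set of equivalent norms whose unit balls are $\frac1n$-good, with goodness measured in one fixed norm. The hypotheses on $X$ are isomorphic invariants. So Proposition~\ref{lr} or Proposition~\ref{c0} applies to every equivalent norm, and Lemma~\ref{open}(b) shows that $\mathcal G_n$ is dense. The unit ball of a norm in $\bigcap_n\mathcal G_n$ is $\eps$-good for every $\eps$, also when goodness is measured in that norm itself. Lemma~\ref{open}(a) finishes the proof.
\end{proof}

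A non-reflexive Banach lattice contains $c_0$ or a complemented copy of $\ell_1$ (see \cite[Sections~2.3 and~2.4]{MN}). This gives the following particular case.

\begin{corollary}
On every non-reflexive separable Banach lattice, the generic equivalent norm has the $\LLipBPB$. This applies to $c_0$, $\ell_1$, $L_1[0,1]$ and $C[0,1]$.
\end{corollary}

\end{document}
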